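\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits}
\newcommand{\Pl}{{\rm Pl}}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the dimension of the algebra with identity $x^n=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_{n,d}$ be the relatively free algebra with $d$ generators and the identity $x^n=0$. We show that in every characteristic this identity has a sharp threshold at degree $n^2/4$. Below the threshold the words are almost linearly independent in $N_{n,d}$, and above it they span a negligible space. It follows that $\log\dim N_{n,d}$ has the exact order $n^2\log d$ in characteristic zero. In a fixed positive characteristic its order is shown to be $dn^2$, up to a factor $\log n$. The same estimates hold for the minimal number of generators of the algebra $R^{GL(n)}$ of invariants of $d$ matrices. We also prove Lopatin's conjecture that $R^{GL(n)}$ is generated by elements whose degrees do not exceed the nilpotency degree of $N_{n,d}$.
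\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

Throughout the paper $\FF$ is an infinite field and $p\geq0$ is its characteristic. Algebras are associative, logarithms are natural, and $[a]$ is the integer part of $a$.

Let $\M$ be the set of non-empty words in letters $x_1,\ldots,x_d$, and let $\M_1$ be this set together with the empty word. The algebra $N_{n,d}$ is the quotient of the free algebra without unity, with basis $\M$, by the ideal generated by all $n^{\rm th}$ powers. It is graded by the length of words, and $N_{n,d}(m)$ stands for its component of degree $m$. Unless we say otherwise, $n,d\geq2$.

The algebra $N_{n,d}$ is nilpotent, so Kurosh's problem has a positive solution for nil algebras of bounded index. As for the restricted Burnside problem, two numbers make this solution quantitative. They are the nilpotency degree and the dimension:
$$C_{n,d}=\min\{m>0\,|\,N_{n,d}(m)=0\},\qquad D_{n,d}=\dim N_{n,d}.$$
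Thus $D_{n,d}$ is the largest dimension of a $d$-generated algebra with the identity $x^n=0$.

The nilpotency degree has been studied for a long time. Lopatin~\cite{Lopatin12} bounded it by a polynomial in $n$ when $d$ is fixed and $p>\frac n2$. Belov and Kharitonov~\cite{BK12} gave a subexponential bound for all $p$. The following estimates are now available:
\begin{enumerate}
\item[$\bullet$] $C_{n,d}\geq\frac12n(n+1)$ for all $p$ (Kuzmin~\cite{Kuzmin75}, Domokos~\cite{Domokos18}), and Kuzmin conjectured that equality holds for $p=0$ and $p>n$;

\item[$\bullet$] $C_{n,d}\leq n^2$ for $p=0$ (Razmyslov~\cite{Razmyslov74}) and for $p>n^2+1$ (see~\cite{Domokos18}); for $p=0$ and $n\geq3$ Goel~\cite{Goel26} recently lowered this to $n^2-2$;

\item[$\bullet$] $C_{n,d}\leq(d+2)n^4$ for all $p$ (Domokos~\cite{Domokos18}, using Derksen and Makam~\cite{DM17}).
\end{enumerate}

Much less is known about the dimension. Upper bounds follow from those on $C_{n,d}$. In the other direction, the proof of Kuzmin's bound in~\cite{Domokos18} exhibits about $2^n$ linearly independent words in $N_{n,2}$. We know of no published lower bound of the form $\exp(cn^2)$ for fixed $d$.

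The situation is similar for the algebra $R^{GL(n)}$ of invariants of $d$ matrices of size $n$ under simultaneous conjugation. Let $G_{n,d}$ be the cardinality of a minimal homogeneous generating set of $R^{GL(n)}$, and let $\beta_{n,d}$ be the largest degree of its elements. Values of $G_{n,d}$ have been computed for small $n$. For instance, $G_{4,2}=32$ and $G_{5,2}=173$ when $p=0$ (see~\cite{Djokovic07}).

Our results are the following. In the first three items $n$ is assumed to be large, and the estimates are uniform in $d\geq2$.
\begin{enumerate}
\item[$\bullet$] For every $p$ the ratio $\dim N_{n,d}(m)/d^m$ falls from $1-o(1)$ to $o(1)$ while $m$ crosses a window of width $n^{4/3+o(1)}$ around $n^2/4$ (Theorem~\ref{theo_threshold}). Similarly, below this window almost none of the standard generators of $R^{GL(n)}$ can be omitted (Theorem~\ref{theo_generators}).

\item[$\bullet$] If $p=0$, then both $D_{n,d}$ and $G_{n,d}$ lie between $d^{\,n^2/4-n^{3/2}}$ and $2d^{\,n^2}$. So their logarithms have the exact order $n^2\log d$. The lower bound holds for every $p$ (Corollaries~\ref{cor_zero} and~\ref{cor_generators}).

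\item[$\bullet$] If $p>0$ is fixed, then both $\log D_{n,d}$ and $\log G_{n,d}$ lie between $c_p\,dn^2$ and $2dn^2\log(3n)$ for some $c_p>0$ (Corollaries~\ref{cor_positive} and~\ref{cor_generators}).

\item[$\bullet$] $\beta_{n,d}\leq C_{n,d}$ for all $n$, $d$ and $p$ (Theorem~\ref{theo_degree}). This is Conjecture~6.3 of~\cite{Lopatin12}, which was known for $n\leq5$, for $p=0$ and for $p>\frac n2$. The previous general estimate was $\beta_{n,d}\leq[n/2]\,C_{n,d}$ (see~\cite{Domokos02},~\cite{Domokos18}).
\end{enumerate}
These results concern the size of $N_{n,d}$ and its relation to invariants. They do not settle Kuzmin's conjecture, and they do not improve the upper bounds on $C_{n,d}$ listed above.

The threshold comes from the fact that the longest increasing subsequence of a random permutation of $m$ symbols has length close to $2\sqrt m$. Monotone subsequences were first used to bound relatively free algebras from above by Latyshev~\cite{Latyshev72}. The number $n^2/4$ is familiar in the physics of matrix models. There it is the energy at which the count of all invariants changes its behaviour~\cite{AMMPV04}, and Berenstein and Yan~\cite{BY23} related it to the typical shape of a Young diagram. De Mello Koch and Jevicki~\cite{KJ25} argued that the number of secondary invariants is exponential in $n^2$. This does not bound the number of algebra generators from below, since secondary invariants may be products. Our contribution here is a rigorous estimate, uniform in $d$ and $p$, which is precise enough to remain useful after all products of invariants are factored out.

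In Section~\ref{section_recursive} we build nil algebras of index $rb$ out of $r\times r$ matrices over $N_{b,e}$ and deduce two recursive inequalities. Section~\ref{section_threshold} contains the proof of the threshold theorem. The estimates for $D_{n,d}$ are derived in Section~\ref{section_cor}, and matrix invariants are treated in Section~\ref{section_inv}.

We expect that in positive characteristic the lower bound has the right order.

\begin{conj}
There is an absolute constant $c$ such that $\log D_{n,d}\leq c\,dn^2$ for all $n$, $d$ and $p$.
\end{conj}

\section{Recursive lower bounds}\label{section_recursive}

In this section $n=1$ and $d=1$ are allowed; note that $N_{1,d}=0$ and $C_{1,d}=1$.

Let $X_1,\ldots,X_d$ be generic $n\times n$ matrices, whose entries are $dn^2$ independent commuting variables. For a word $a=x_{i_1}\cdots x_{i_k}\in\M_1$ put $X_a=X_{i_1}\cdots X_{i_k}$. We write $\si_t(X)$ for the sum of the principal $t\times t$ minors of a matrix $X$. Let $R=R_{n,d}=R^{GL(n)}$ be the algebra of polynomials in the entries that are invariant under the substitutions $X_k\to g^{-1}X_kg$ with $g\in GL(n)$. Let $R^+$ be its ideal of elements without constant term. Finally, let $T=T_{n,d}$ be the algebra of matrices generated by $X_1,\ldots,X_d$ and the scalar matrices with entries in $R$. The components of degree $m$ of these algebras are denoted by $R(m)$ and $T(m)$.

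We use the following known facts. Part~(a) is due to Donkin~\cite{Donkin92}. Part~(b) is due to Procesi~\cite{Procesi76} for $p=0$. For $p>0$ it is a consequence of Zubkov's theorem~\cite{Zubkov96}, stated as Corollary~2.3 in~\cite{Domokos18}.

\begin{theo}\label{theo_known}
{\rm(a)} The algebra $R$ is generated by the elements $\si_t(X_a)$ with $1\leq t\leq n$ and $a\in\M$. The dimensions of its multihomogeneous components do not depend on $p$.

{\rm(b)} The assignment $x_k\to X_k$ induces an isomorphism of graded algebras
$$\FF\oplus N_{n,d}\;\cong\;T/R^+T.$$
\end{theo}

By part~(a) and the non-degeneracy of the trace form, the map
\begin{equation}\label{eq_trace}
f\to\tr(fX_{d+1})
\end{equation}
is a linear isomorphism from $T_{n,d}$ onto the space of elements of $R_{n,d+1}$ that are homogeneous of degree one in $X_{d+1}$. In particular, $\dim T(m)$ does not depend on $p$.

For $r,b,e\geq1$ let $B_r(N_{b,e})$ be the set of $r\times r$ matrices over $\FF\oplus N_{b,e}$ whose entries on and below the diagonal belong to $N_{b,e}$. These are the matrices that are strictly upper triangular modulo $N_{b,e}$, so they form an algebra without unity. Matrix units are denoted by $E_{ij}$.

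\begin{lemma}\label{lemma_matrix}
The algebra $B_r(N_{b,e})$ satisfies the identity $x^{rb}=0$.
\end{lemma}
\begin{proof}
Let $Y\in B_r(N_{b,e})$. Write each entry of $Y$ as a linear combination of words, and replace each word $a$ by the $b\times b$ matrix $X_a$. We obtain an $r\times r$ matrix $\widetilde Y$ over $T_{b,e}$, which we also regard as an $rb\times rb$ matrix with polynomial entries.

The substitution $X_k\to g^{-1}X_kg$ conjugates $\widetilde Y$ by the block diagonal matrix ${\rm diag}(g,\ldots,g)$. Hence $\si_t(\widetilde Y)\in R_{b,e}$ for $1\leq t\leq rb$. The substitution $X_k\to0$ makes $\widetilde Y$ strictly upper triangular, and so $\si_t(\widetilde Y)\in R^+_{b,e}$. By the Cayley--Hamilton theorem,
$$\widetilde Y^{\,rb}=\sum_{t=1}^{rb}(-1)^{t-1}\si_t(\widetilde Y)\,\widetilde Y^{\,rb-t}.$$
Thus all $b\times b$ blocks of $\widetilde Y^{\,rb}$ lie in $R^+_{b,e}T_{b,e}$. Theorem~\ref{theo_known}(b) gives $Y^{rb}=0$.
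\end{proof}

\begin{theo}\label{theo_recursive}
Let $p$ be arbitrary and $b,r,s\geq1$. Then
\begin{enumerate}
\item[(a)] $C_{rb,d}\geq r\,C_{b,d}$ for all $d\geq1$;
\item[(b)] $D_{2sb,d}\geq D_{b,(d-2)s^2}$ for all $d\geq3$.
\end{enumerate}
\end{theo}
\begin{proof}
(a) We may assume that $r\geq2$. Put $c=C_{b,d}$ and choose a word $x_{i_1}\cdots x_{i_{c-1}}$ that is non-zero in $\FF\oplus N_{b,d}$; it is empty if $c=1$. Consider the elements
$$Y_i=E_{12}+E_{23}+\cdots+E_{r-1,r}+x_iE_{r1}\qquad(1\leq i\leq d)$$
of $B_r(N_{b,d})$. By Lemma~\ref{lemma_matrix}, the algebra they generate is a homomorphic image of $N_{rb,d}$. We have $E_{11}Y_1^{r-1}=E_{1r}$ and $E_{1r}Y_i=x_iE_{11}$. Therefore
$$E_{11}\cdot Y_1^{r-1}Y_{i_1}Y_1^{r-1}Y_{i_2}\cdots Y_{i_{c-1}}Y_1^{r-1}=x_{i_1}\cdots x_{i_{c-1}}E_{1r}\neq0.$$
The product that follows $E_{11}$ has $c(r-1)+(c-1)=rc-1$ factors. Hence $C_{rb,d}\geq rc$.

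(b) Put $e=(d-2)s^2$ and denote the free generators of $N_{b,e}$ by $z_{kij}$, where $1\leq k\leq d-2$ and $1\leq i,j\leq s$. Consider the following $d$ elements of $B_{2s}(N_{b,e})$:
$$U=\sum_{1\leq i<2s,\ i\neq s}E_{i,i+1},\qquad V=E_{s,s+1},\qquad Z_k=\sum_{i,j=1}^{s}z_{kij}E_{s+i,j}.$$
They generate an algebra $B$, which is a homomorphic image of $N_{2sb,d}$ by Lemma~\ref{lemma_matrix}. Since $VU^{i-1}=E_{s,s+i}$ and $U^{s-j}V=E_{j,s+1}$, the element $W_{kij}=VU^{i-1}Z_kU^{s-j}$ of $B$ satisfies
$$W_{kij}V=z_{kij}V.$$
By induction on the length, $aV\in B$ for every word $a$ in the letters $z_{kij}$. Thus $B$ contains the space $N_{b,e}V$, whose dimension is $D_{b,e}$.
\end{proof}

\begin{example}
Let $r=2$ in part~(a). Then
$$Y_i=\begin{pmatrix}0&1\\x_i&0\end{pmatrix},\qquad Y_1Y_i=\begin{pmatrix}x_i&0\\0&x_1\end{pmatrix}.$$
So each letter of a non-zero word of $N_{b,d}$ is replaced by two letters, and one more letter can be added at the end. Lemma~\ref{lemma_matrix} says that the price is at most a doubling of the nil index.
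\end{example}

\section{The threshold}\label{section_threshold}

The free algebra has dimension $d^m$ in degree $m$. The next theorem tells how much of it survives in $N_{n,d}$.

\begin{theo}\label{theo_threshold}
For any $\de>0$ and $A>0$ there is an $n_0$ such that the following holds for all $n\geq n_0$, all $d\geq2$ and all $p$:
\begin{enumerate}
\item[(a)] if $1\leq m\leq\frac14n^2-n^{4/3+\de}$, then $\dim N_{n,d}(m)\geq(1-n^{-A})\,d^m$;
\item[(b)] if $m\geq\frac14n^2+n^{4/3+\de}$, then $\dim N_{n,d}(m)\leq n^{-A}d^m$.
\end{enumerate}
\end{theo}

It suffices to prove the theorem for $\de<\frac12$, and we assume this from now on. The idea is to compare $\dim T(m)$ with the cardinality of the natural spanning set of $T(m)$. The difference of these two numbers bounds the number of relations between words in $T/R^+T$.

For a partition $\mu$ let $\ell(\mu)$ be the number of its parts and $e(\mu)$ the number of parts equal to $1$. Let $\mu^+$ be $\mu$ with one more part $1$. If $\mu\vdash k$, then $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$ in $S_k$. The value on this permutation of the irreducible complex character indexed by $\la\vdash k$ is denoted by $\chi^\la(\mu)$. By the orthogonality relations,
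$$P_\mu(\la)=\chi^\la(\mu)^2/z_\mu$$
is a probability measure on the partitions $\la\vdash k$. For $\mu=(1^k)$ it is the Plancherel measure $\Pl_k$. We write $P_\mu(\ell\leq n)$ for the measure of the set $\{\la\,|\,\ell(\la)\leq n\}$, and similarly for $\ell>n$.

\begin{lemma}\label{lemma_dim}
For every $p$ we have
\begin{align*}
\dim R(m)&=\sum_{\mu\vdash m}d^{\ell(\mu)}P_\mu(\ell\leq n),\\
\dim T(m)&=\sum_{\mu\vdash m}(e(\mu)+1)\,d^{\ell(\mu)}P_{\mu^+}(\ell\leq n).
\end{align*}
\end{lemma}
\begin{proof}
By Theorem~\ref{theo_known}(a) and~\eqref{eq_trace} we may assume that $p=0$. By Schur--Weyl duality, the space of multilinear invariants of $k$ matrices is
$$L_k=\bigoplus_{\la\vdash k,\ \ell(\la)\leq n}\End(S^\la),$$
where $S^\la$ is the irreducible $S_k$-module indexed by $\la$. Permutations of the matrices act on $L_k$ by conjugation. A permutation of cycle type $\mu$ therefore has trace $\sum_{\ell(\la)\leq n}\chi^\la(\mu)^2$ on $L_k$.

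Let $W=\FF^d$. By polarization, $R(m)$ is isomorphic to the space of $S_m$-invariants in $L_m\otimes W^{\otimes m}$. A permutation of type $\mu$ has trace $d^{\ell(\mu)}$ on $W^{\otimes m}$. Averaging the character over $S_m$ gives the first formula.

By~\eqref{eq_trace}, $T(m)$ is isomorphic to the space of $S_m$-invariants in $L_{m+1}\otimes W^{\otimes m}$. A permutation of type $\mu$ in $S_m$ has type $\mu^+$ in $S_{m+1}$, and $z_{\mu^+}=(e(\mu)+1)z_\mu$. This gives the second formula.
\end{proof}

Let $\nu(m)$ be the number of words of length $m$ up to cyclic permutations, so that $d^m/m\leq\nu(m)\leq d^m$. Put $\overline R=R^+/(R^+)^2$.

\begin{lemma}\label{lemma_count}
For every $p$ and every $m\geq1$ we have
\begin{align}
\dim N_{n,d}(m)&\geq d^m-\sum_{\mu\vdash m}(e(\mu)+1)\,d^{\ell(\mu)}P_{\mu^+}(\ell>n),\label{eq_lowN}\\
\nu(m)\geq\dim\overline R(m)&\geq\nu(m)-\sum_{\mu\vdash m}d^{\ell(\mu)}P_\mu(\ell>n).\label{eq_lowR}
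\end{align}
\end{lemma}
\begin{proof}
Call a word primitive if it is not a proper power. Let $\mathcal P$ contain one word from each cyclic class of primitive words. We have $\si_t(XY)=\si_t(YX)$, and $\si_t(X^k)$ is a polynomial in $\si_1(X),\ldots,\si_n(X)$. So by Theorem~\ref{theo_known}(a) the algebra $R$ is generated by the $\si_t(X_a)$ with $a\in\mathcal P$ and $t\geq1$, where $\si_t=0$ for $t>n$.

Introduce commuting symbols $s_{t,a}$ of degree $t\deg a$ for all $t\geq1$ and $a\in\mathcal P$. The correspondence $s_{t,a}\to a^t$ shows that there are exactly $\nu(m)$ symbols of degree $m$. Hence $\dim\overline R(m)\leq\nu(m)$.

The unique factorization of words into Lyndon words gives
$$\prod_{a\in\mathcal P}(1-q^{\deg a})^{-1}=(1-dq)^{-1}.$$
Thus the generating function for the monomials in the symbols is
$$H(q)=\prod_{t\geq1}(1-dq^t)^{-1}=\sum_{m\geq0}q^m\sum_{\mu\vdash m}d^{\ell(\mu)}.$$
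The component of degree $m$ of $(R^+)^2$ is spanned by the values of monomials with at least two factors. Its dimension is therefore at most $\sum_{\mu\vdash m}d^{\ell(\mu)}-\nu(m)$. Subtracting this from the first formula of Lemma~\ref{lemma_dim} we obtain~\eqref{eq_lowR}.

Similarly, $T(m)$ is spanned by the values of the products $gX_a$ of degree $m$, where $g$ is a monomial in the symbols and $a\in\M_1$. The number of such pairs $(g,a)$ is the coefficient of $q^m$ in $H(q)/(1-dq)$, which equals
$$\sum_{\mu\vdash m}(e(\mu)+1)\,d^{\ell(\mu)}.$$
Exactly $d^m$ pairs have $g=1$, and the others span the component of degree $m$ of $R^+T$. Now~\eqref{eq_lowN} follows from the second formula of Lemma~\ref{lemma_dim} and Theorem~\ref{theo_known}(b).
\end{proof}

The next lemma reduces the above sums to the Plancherel measure. This is the step where we need $d\geq2$.

\begin{lemma}\label{lemma_reduction}
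There is an absolute constant $K$ with the following property. Let $k\in\{m,m+1\}$, and for $\mu\vdash m$ put $\widetilde\mu=\mu$ if $k=m$ and $\widetilde\mu=\mu^+$ if $k=m+1$. Then for every set $E$ of partitions of $k$, every $J\geq0$ and every $d\geq2$,
$$\sum_{\mu\vdash m}d^{\ell(\mu)}P_{\widetilde\mu}(E)\leq K\,d^m\left(k^J\,\Pl_k(E)+\exp(-J/4)\right).$$
\end{lemma}
\begin{proof}
Let $j=m-e(\mu)$ be the sum of the parts of $\mu$ that exceed $1$. Then $\ell(\mu)\leq m-j/2$, so $d^{\ell(\mu)}\leq2^{-j/2}d^m$. The number of $\mu$ with a given $j$ is at most the number $\pi(j)$ of partitions of $j$. Put
$$K=\sum_{j\geq0}\pi(j)\,2^{-j/2}\exp(j/4).$$
This series converges, because $2^{-1/2}\exp(1/4)<1$.

For $j>J$ we use $P_{\widetilde\mu}(E)\leq1$. These terms contribute at most $Kd^m\exp(-J/4)$.

Let $j\leq J$. A permutation of type $\widetilde\mu$ moves $j$ points, so there are at most $k^j$ such permutations. That is, $k!/z_{\widetilde\mu}\leq k^j$. Since $|\chi^\la(\widetilde\mu)|\leq\chi^\la(1^k)$, we get $P_{\widetilde\mu}(E)\leq k^J\,\Pl_k(E)$. These terms contribute at most $Kd^mk^J\,\Pl_k(E)$.
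\end{proof}

Let $\xi_k$ be the length of the longest increasing subsequence of a uniformly random permutation in $S_k$. By Schensted's theorem~\cite{Schensted61}, $\ell(\la)$ under $\Pl_k$ has the same distribution as $\xi_k$. We use the tail estimates of Baik, Deift and Johansson (see Section~1 of~\cite{BDJ99}). There are positive constants $c_0,c_1,t_0$ such that for all large $k$ and $t_0\leq t\leq k^{1/3}$,
\begin{equation}\label{eq_BDJ}
\begin{split}
\Prob\left(\xi_k>2\sqrt k+tk^{1/6}\right)&\leq c_1\exp(-c_0t^{3/5}),\\
\Prob\left(\xi_k\leq2\sqrt k-tk^{1/6}\right)&\leq c_1\exp(-c_0t^{3}).
\end{split}
\end{equation}

\begin{lemma}\label{lemma_tails}
If $n$ is large enough in terms of $\de$, then
\begin{enumerate}
\item[$\bullet$] $\Pl_k(\ell>n)\leq\exp(-n^{\de/2})$ for $k\leq\frac14n^2-n^{4/3+\de}+1$;
\item[$\bullet$] $\Pl_k(\ell\leq n)\leq\exp(-n^{\de/2})$ for $k\geq\frac14n^2+n^{4/3+\de}$.
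\end{enumerate}
\end{lemma}
\begin{proof}
The probability of $\xi_k>n$ is non-decreasing in $k$. So it is enough to take the largest admissible integer $k$ in the first case and the smallest one in the second. For large $n$ this integer satisfies $k\leq n^2$ and
$$|2\sqrt k-n|=\frac{|4k-n^2|}{2\sqrt k+n}\geq\frac{4n^{4/3+\de}-4}{3n}\geq n^{1/3+\de}\geq n^\de k^{1/6}.$$
Since $\de<\frac12$ and $k/n^2\to\frac14$, we may apply~\eqref{eq_BDJ} with $t=n^\de$. It remains to note that $3\de/5>\de/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_threshold}]
Put
$$\eps_n=K\left(\exp\left(2\log^3n-n^{\de/2}\right)+\exp\left(-\tfrac14\log^2n\right)\right).$$
This number does not depend on $d$ or $p$, and it tends to zero faster than any power of $n$. We choose $n_0$ so that Lemma~\ref{lemma_tails} applies and $n^2\eps_n\leq n^{-A}$ for $n\geq n_0$. Below we use Lemma~\ref{lemma_reduction} with $J=\log^2n$ and $k\leq n^2$, in which case $k^J\leq\exp(2\log^3n)$.

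Let $m\leq\frac14n^2-n^{4/3+\de}$. Lemmas~\ref{lemma_reduction} and~\ref{lemma_tails} give
\begin{equation}\label{eq_small}
\sum_{\mu\vdash m}d^{\ell(\mu)}P_{\widetilde\mu}(\ell>n)\leq\eps_nd^m
\end{equation}
for both $\widetilde\mu=\mu$ and $\widetilde\mu=\mu^+$. Since $e(\mu)+1\leq m+1\leq n^2$, part~(a) follows from~\eqref{eq_lowN}.

Let $m_1$ be the smallest integer that is not less than $\frac14n^2+n^{4/3+\de}$. Enlarging $n_0$, we may assume that $m_1+1\leq n^2$. Theorem~\ref{theo_known}(b) and Lemmas~\ref{lemma_dim},~\ref{lemma_reduction},~\ref{lemma_tails} imply
$$\dim N_{n,d}(m_1)\leq\dim T(m_1)\leq n^2\eps_nd^{m_1}\leq n^{-A}d^{m_1}.$$
Finally, $\dim N_{n,d}(m+1)\leq d\cdot\dim N_{n,d}(m)$ for all $m\geq1$. This extends the inequality to all $m\geq m_1$ and proves part~(b).
\end{proof}

\begin{remark}
The same count applies to the multilinear component of degree $m$ of $N_{n,m}$. Its dimension $c_m$ is the $m^{\rm th}$ codimension of the identity $x^n=0$. The multilinear part of $T(m)$ has dimension $\dim L_{m+1}=(m+1)!\,\Pl_{m+1}(\ell\leq n)$. It is spanned by $(m+1)!$ products, of which $m!$ are words. Hence
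$$1-(m+1)\,\Pl_{m+1}(\ell>n)\;\leq\;\frac{c_m}{m!}\;\leq\;(m+1)\,\Pl_{m+1}(\ell\leq n).$$
The ratio $c_m/m!$ is non-increasing in $m$, so by Lemma~\ref{lemma_tails} it has the same threshold.
\end{remark}

\section{Corollaries}\label{section_cor}

\begin{cor}\label{cor_zero}
There is an absolute constant $n_0$ such that
$$D_{n,d}\geq d^{\,n^2/4-n^{3/2}}$$
for all $n\geq n_0$, $d\geq2$ and $p$. If $p=0$ or $p>n^2+1$, then also $D_{n,d}<d^{\,n^2}$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{theo_threshold}(a) with $\de=\frac1{12}$, $A=1$ and $m=[\frac14n^2-n^{17/12}]$. For large $n$ we get $D_{n,d}\geq\frac12d^m\geq d^{m-1}$, and $m-1\geq\frac14n^2-n^{3/2}$. The upper bound follows from $C_{n,d}\leq n^2$.
\end{proof}

\begin{cor}\label{cor_positive}
For all $n,d\geq2$ and $p$ we have $D_{n,d}\leq(3n)^{2dn^2}$. If $p>0$, $n\geq2p$ and $d\geq3$, then
$$D_{n,d}\geq p^{(d-2)[n/2p]^2}-1.$$
Consequently, for each prime $p$ there is a $c_p>0$ such that
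$$c_p\,dn^2\leq\log D_{n,d}\leq2dn^2\log(3n)$$
for all $d\geq2$ and all $n$ that are large enough in terms of $p$.
\end{cor}
\begin{proof}
The upper bound is a direct consequence of Domokos' estimate $C_{n,d}\leq(d+2)n^4\leq2dn^4$. By Theorem~\ref{theo_known}(b), $N_{n,d}$ is spanned by images of $n\times n$ matrices whose entries are polynomials of degree at most $C_{n,d}$ in $dn^2$ variables. We use $\binom ak\leq(\exp(1)\,a/k)^k$, $\exp(1)(2n^2+1)<6.2\,n^2$ and $n^2\leq(9/6.2)^{2n^2}$ to obtain
\begin{equation}\label{eq_binom}
D_{n,d}\leq n^2\binom{C_{n,d}+dn^2}{dn^2}\leq n^2(6.2\,n^2)^{dn^2}\leq(3n)^{2dn^2}.
\end{equation}

For the lower bound put $s=[n/2p]$ and $e=(d-2)s^2$. The ideal of elements without constant term in the commutative algebra $\FF[z_1,\ldots,z_e]/(z_1^p,\ldots,z_e^p)$ satisfies $x^p=0$. Hence $D_{p,e}\geq p^e-1$. Since $2sp\leq n$, Theorem~\ref{theo_recursive}(b) gives
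$$D_{n,d}\geq D_{2sp,d}\geq D_{p,e}\geq p^e-1.$$

If $d\geq3$ and $n\geq4p$, then $e\geq4$ and $e\geq\frac d3(\frac n{4p})^2$. Therefore
$$\log D_{n,d}\geq\frac e2\log p\geq\frac{\log p}{96p^2}\,dn^2.$$
For $d=2$ the last claim follows from Corollary~\ref{cor_zero}.
\end{proof}

\begin{remark}
Let $p=0$ and let $d$ be fixed. We have shown that $\log_dD_{n,d}$ lies asymptotically between $\frac14n^2$ and $n^2$. Kuzmin's conjecture would lower the upper end to $\frac12n^2$. We do not know the exact constant. Indeed, Theorem~\ref{theo_threshold}(b) bounds only the ratio $\dim N_{n,d}(m)/d^m$, so the components above the threshold may still be the largest ones.
\end{remark}

\section{$GL(n)$-invariants of matrices}\label{section_inv}

We first consider the degrees of generators of $R=R^{GL(n)}$. Theorem~6.2 of~\cite{Lopatin12} implies that in every characteristic $R$ is generated by the elements
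\begin{equation}\label{eq_gens}
\si_t(X_a),\quad\text{where }1\leq t\leq n,\ a\in\M,\ \deg a\leq C_{[n/t],d}.
\end{equation}
It was observed in Remark~6.4 of the same paper that the next theorem would follow from the inequalities $t\,C_{[n/t],d}\leq C_{n,d}$. These are supplied by Theorem~\ref{theo_recursive}.

\begin{theo}\label{theo_degree}
For all $n$, $d$ and $p$ we have $\beta_{n,d}\leq C_{n,d}$. In other words, invariants of degree at most $C_{n,d}$ generate $R^{GL(n)}$.
\end{theo}
\begin{proof}
Let $1\leq t\leq n$ and $b=[n/t]$. Since $tb\leq n$, the algebra $N_{tb,d}$ is a homomorphic image of $N_{n,d}$. By Theorem~\ref{theo_recursive}(a), a generator~\eqref{eq_gens} has degree
$$t\deg a\leq t\,C_{b,d}\leq C_{tb,d}\leq C_{n,d}.\qedhere$$
\end{proof}

\begin{remark}
Domokos~\cite{Domokos18} proved that $C_{n,d}\leq\beta_{n,d+1}$. So in every characteristic the two sequences interlace:
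$$\beta_{n,d}\leq C_{n,d}\leq\beta_{n,d+1}\leq C_{n,d+1}\leq\cdots.$$
\end{remark}

We turn to the number of generators. A minimal homogeneous generating set of $R$ has exactly $\dim\overline R(m)$ elements of degree $m$. By the proof of Lemma~\ref{lemma_count}, the $\nu(m)$ standard generators $\si_t(X_a)$ with $a\in\mathcal P$ and $t\deg a=m$ span $\overline R(m)$. Relations between the standard generators exist from degree $n+1$ on. Nevertheless, almost all of these generators are needed up to degree about $n^2/4$.

\begin{theo}\label{theo_generators}
For any $\de>0$ and $A>0$ there is an $n_0$ such that the following holds for all $n\geq n_0$, $d\geq2$ and $p$. If $1\leq m\leq\frac14n^2-n^{4/3+\de}$, then every homogeneous generating set of $R^{GL(n)}$ contains at least $(1-n^{-A})\,\nu(m)$ elements of degree $m$.
\end{theo}
\begin{proof}
We may assume that $\de<\frac12$, and we take $n_0$ from the proof of Theorem~\ref{theo_threshold}. By~\eqref{eq_lowR} and~\eqref{eq_small} we have $\dim\overline R(m)\geq\nu(m)-\eps_nd^m$. Since $d^m\leq m\,\nu(m)\leq n^2\nu(m)$ and $n^2\eps_n\leq n^{-A}$, the claim follows.
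\end{proof}

\begin{cor}\label{cor_generators}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] There is an absolute constant $n_0$ such that $G_{n,d}\geq d^{\,n^2/4-n^{3/2}}$ for all $n\geq n_0$ and all $p$. If $p=0$ or $p>n^2+1$, then $G_{n,d}<2d^{\,n^2}$.

\item[(b)] For each prime $p$ there is a $c_p>0$ such that
$$c_p\,dn^2\leq\log G_{n,d}\leq2dn^2\log(3n)$$
for all $n$ that are large enough in terms of $p$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Apply Theorem~\ref{theo_generators} with $\de=\frac1{12}$, $A=1$ and $m=[\frac14n^2-n^{17/12}]$. For large $n$ we obtain
$$G_{n,d}\geq\frac{d^m}{2m}\geq d^{\,m-1-\log_2m}\geq d^{\,n^2/4-n^{3/2}}.$$
If $p=0$ or $p>n^2+1$, then $\beta_{n,d}\leq C_{n,d}\leq n^2$. Hence $G_{n,d}\leq\sum_{m\leq n^2}\nu(m)<2d^{\,n^2}$.

(b) By Theorem~\ref{theo_degree}, the elements of a minimal generating set are linearly independent polynomials of degree at most $C_{n,d}$ in $dn^2$ variables. So the upper bound follows from~\eqref{eq_binom}.

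The isomorphism~\eqref{eq_trace} sends $R^+_{n,d-1}T_{n,d-1}$ onto the part of $(R^+_{n,d})^2$ of degree one in $X_d$. By Theorem~\ref{theo_known}(b), the part of $\overline R$ of degree one in $X_d$ has dimension $D_{n,d-1}+1$. Thus $G_{n,d}>D_{n,d-1}$. For $d\geq3$ the lower bound now follows from Corollary~\ref{cor_positive}, with a smaller $c_p$. For $d=2$ it follows from part~(a).
\end{proof}

\end{document}
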